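# Exact formulas for optimal potentials on metric graphs, and a potential isolated by finitely many eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact metric graph, consider the potential $q^*$ nearest to a given $q_0$ among those with prescribed first $m$ eigenvalues. Assuming that these eigenvalues of $q^*$ are simple and separated from the next one, Valeev proved that on a tree $q^*-q_0$ is a combination of squared eigenfunctions of $q^*$. On graphs with cycles he obtained a limiting representation. We prove the exact formula with no assumption on $q^*$ in three settings:

- on trees, for all data, including repeated eigenvalues;
- on every graph with a leaf or a nonzero coupling constant, for all strictly increasing data;
- on every graph, for all strictly increasing data outside countably many submanifolds of positive codimension.

The last exception cannot be removed. We construct a potential that is an isolated point of the set of potentials with the same first $m$ simple eigenvalues.

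## 1. Introduction

### Setting

Let $\Gamma$ be a finite, connected, compact metric graph. Dirichlet conditions are imposed on a set $D$ of vertices of degree one. At every other vertex, functions are continuous and satisfy $\sum_{e\sim v}\partial_eu(v)=\alpha_vu(v)$, where $\alpha_v\in\mathbb R$ and derivatives point into the edges. All functions are real.

For $q\in X=L^2(\Gamma)$, let $\lambda_1(q)\le\lambda_2(q)\le\cdots$ be the eigenvalues of $H(q)=-d^2/dx^2+q$. Given $q_0\in X$ and data $\Lambda=(\lambda_1^*\le\dots\le\lambda_m^*)$, the optimization inverse spectral problem is to minimize
$$
J(q)=\tfrac12\|q-q_0\|^2\quad\text{on}\quad M(\Lambda)=\{q\in X:\lambda_k(q)=\lambda_k^*,\ k\le m\}.
$$
Let $\Omega_m\subset\mathbb R^m$ be the set of strictly increasing data.

For $q^*\in M(\Lambda)$, let $n\ge m$ be the number of eigenvalues of $H(q^*)$ that are at most $\lambda_m^*$. We say that the *exact formula* holds if
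$$
q^*=q_0-\sum_{k=1}^n a_k\varphi_k^2 \tag{E}
$$
for some $a_k\in\mathbb R$ and some orthonormal $\varphi_k$ with $H(q^*)\varphi_k=\lambda_k(q^*)\varphi_k$.

Let $W_\lambda$ be the span of the squares of the $\lambda$-eigenfunctions of $H(q^*)$. Diagonalizing a symmetric matrix in each eigenspace shows that (E) is equivalent to $q^*-q_0\in\sum_{\lambda\in\Lambda}W_\lambda$.

### Previous results

On an interval, (E) is due to Ilyasov and Valeev [IV]; an $L^p$ version is in [V2]. The best results I know for graphs are those of Valeev [V1]. He proves that a minimizer exists whenever $M(\Lambda)\neq\emptyset$, and that $M(\Lambda)\ne\emptyset$ for all $\Lambda\in\Omega_m$. For a local minimizer satisfying
$$
\lambda_1(q^*)<\dots<\lambda_m(q^*)<\lambda_{m+1}(q^*), \tag{1}
$$
he proves the following.

- Formula (E) holds if $\varphi_1^2,\dots,\varphi_m^2$ are linearly independent, and they are independent on trees [V1, Theorems 4.2 and 4.3].
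- On any graph, $q^*-q_0$ is a limit of combinations of squared eigenfunctions of approximating potentials [V1, Theorem 6.1]. Whether the eigenfunctions of $q^*$ itself can be used is left undecided.

He also shows that the squares can be dependent on a circle, and that they are independent for generic potentials. Genericity gives no information about a minimizer, and (1) is a hypothesis on the unknown solution.

### New results

Call a vertex $v$ an *anchor* if it has degree one or $\alpha_v\ne0$. Call a subset of $\mathbb R^m$ *thin* if it lies in a countable union of real-analytic submanifolds of dimension less than $m$. Thin sets are meagre and have measure zero.

**Theorem 1.** *For every $q_0\in X$, every local minimizer of $J$ on $M(\Lambda)$ satisfies* (E) *in each of the following cases.*

*(a) $\Gamma$ is a tree and $\Lambda$ is arbitrary, possibly with repeated entries.*

*(b) $\Gamma$ has an anchor and $\Lambda\in\Omega_m$.*

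*(c) $\Gamma$ is arbitrary and $\Lambda\in\Omega_m\setminus\Xi_m$, where $\Xi_m$ is a thin set depending only on $m$, $\Gamma$ and the vertex conditions.*

*In cases (b) and (c) one can take $a_k\le0$ for $k>m$, and the $a_k$ are unique if $n=m$.*

**Theorem 2.** *For every sufficiently large $m$ there are a graph $\Gamma$ with Kirchhoff conditions ($D=\emptyset$, all $\alpha_v=0$), data $\Lambda\in\Omega_m$, and a potential $q^*$ satisfying* (1) *that is an isolated point of $M(\Lambda)$ in $L^2(\Gamma)$.*

*Consequently, $q^*$ is the unique global minimizer for every $q_0$ in an open ball centred at $q^*$. Formula* (E) *fails for every $q_0$ in this ball outside a finite-dimensional affine subspace.*

So the limit in [V1, Theorem 6.1] is unnecessary for almost all data, but it cannot be dispensed with in general. Theorem 2 is also a local uniqueness theorem of Ambarzumian type that needs only finitely many eigenvalues; compare [D], which needs spectral asymptotics. Repeated data on graphs with cycles are not treated here.

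**Example (the terms with $k>m$ are needed).** Take the star with three unit edges, Dirichlet leaves and a Kirchhoff centre. For $q=0$ we have $\lambda_1=\pi^2/4$ and $\lambda_2=\lambda_3=\pi^2$. Put $\Lambda=(\pi^2/4,\pi^2)$, $\rho=\varphi_1^2+\varphi_2^2+\varphi_3^2$ and $q_0=-\rho$. For $q\in M(\Lambda)$, Ky Fan's principle gives
$$
0\le\sum_{k\le3}\bigl(\lambda_k(q)-\lambda_k(0)\bigr)\le\langle q,\rho\rangle .
$$
Hence $q^*=0$ is the unique minimizer, and (1) fails although $\Lambda\in\Omega_2$.

By Lemma 3 below, a formula with two squares would give $\varphi_2^2+\varphi_3^2=b\psi^2$, where $\psi=t_e\sin\pi x$ on the edge $e$ and $t_1+t_2+t_3=0$. By symmetry $t_1^2=t_2^2=t_3^2\neq0$, which is impossible.

### A standard fact

We use the continuity of each $\lambda_k$ on $X$ and the following result of perturbation theory ([K, Chapter VII]; see also [V1, §§4–5]).

**(P)** Let $\psi_1,\dots,\psi_r$ be an orthonormal basis of $\ker(H(q^*)-\lambda)$. Near $q^*$ there is a real-analytic map $A$ into the symmetric $r\times r$ matrices such that the eigenvalues of $A(q)$ are those of $H(q)$ near $\lambda$, and
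$$
A(q^*)=\lambda\,\mathrm{Id},\qquad DA(q^*)h=\Bigl(\int h\psi_i\psi_j\Bigr)_{i,j}.
$$
If $r=1$, the normalized eigenfunction can be chosen to depend continuously on $q$ in $H^1(\Gamma)$.

Here $H^1(\Gamma)$ consists of the continuous functions that are $H^1$ on each edge.

## 2. Separating the eigenvalues

The moment identities below, and alternative (ii), come from the single-edge arguments of [V1, Theorem 4.1 and Lemma 5.1], which develop [IV]. The additional observation is that the constant of integration is the same on all edges.

**Lemma 3.** *Let $y_1,\dots,y_l$ be continuous on $\Gamma$ and solve $-y_j''+qy_j=\mu_jy_j$ on each edge. The $\mu_j$ need not be distinct. Suppose $\sum_jc_jy_j^2=0$. Then at least one of the following holds.*

*(i) $\sum_{j:\mu_j=\mu}c_jy_j^2=0$ for every $\mu$.*

*(ii) There are constants $b_j,\beta_e$ such that $q=\beta_e+\sum_jb_jy_j^2$ on every edge $e$.*

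*If all $y_j$ satisfy the vertex condition at a common anchor $v_0$, then (i) holds.*

*Proof.* Put $S_r=\sum c_j\mu_j^ry_j^2$ and $T_r=\sum c_j\mu_j^r(y_j')^2$. On each edge,
$$
S_r''=2T_r+2qS_r-2S_{r+1},\qquad T_r'=qS_r'-S_{r+1}'. \tag{2}
$$
If all $S_r$ vanish, Vandermonde's determinant gives (i).

Otherwise, let $p\ge1$ be the least index with $S_p\not\equiv0$. By (2) with $r=p-1$, we have $T_{p-1}=S_p$ and $T_{p-1}'=-S_p'$. So $S_p$ is constant on each edge. It is continuous and $\Gamma$ is connected, so
$$
S_p=T_{p-1}\equiv C\ne0\quad\text{on }\Gamma .
$$
By (2) with $r=p$, the function $T_p+S_{p+1}$ is constant on each edge, and $Cq=S_{p+1}-T_p$. This gives (ii).

An anchor excludes $C\ne0$. If $v_0\in D$, then $C=S_p(v_0)=0$. If $v_0\notin D$ and $\alpha_{v_0}\ne0$, then $0=\sum_e\partial_eS_p(v_0)=2\alpha_{v_0}C$. In the remaining case $v_0$ is a Neumann leaf, and $C=T_{p-1}(v_0)=0$. ∎

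In particular, on any graph with an anchor, squares of eigenfunctions with distinct eigenvalues are linearly independent for every potential.

## 3. A multiplier rule without a spectral gap

Let $\Lambda\in\Omega_m$ and $q\in M(\Lambda)$. Then $\lambda_1,\dots,\lambda_{m-1}$ are simple and $\lambda_m=\dots=\lambda_n$. Call $q$ *abnormal* if, for some choice of orthonormal eigenfunctions, there is a relation
$$
\sum_{k=1}^nc_k\varphi_k^2=0,\qquad c\ne0,\qquad c_m,\dots,c_n\ge0. \tag{3}
$$
For $n=m$ this is just linear dependence of the squares. Sums of squares at multiple eigenvalues arise similarly in extremal eigenvalue problems [EM].

**Lemma 4.** *If $\Lambda\in\Omega_m$ and a local minimizer $q^*$ is not abnormal, then* (E) *holds with $a_k\le0$ for $k>m$.*

*Proof.* Put $f=q^*-q_0$ and $Y=\{\varphi_1^2,\dots,\varphi_{m-1}^2\}^\perp$. Let $\psi_1,\dots,\psi_r$ be an orthonormal basis of the $\lambda_m^*$-eigenspace. For $h\in Y$ and a symmetric matrix $B$, put
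$$
L(h)=\Bigl(\int h\psi_i\psi_j\Bigr)_{i,j},\qquad \rho_B=\sum_{i,j}B_{ij}\psi_i\psi_j .
$$
Then $\operatorname{tr}(BL(h))=\langle\rho_B,h\rangle$.

Suppose the subspace $L(Y)$ contained no positive definite matrix. Separation would give $0\ne B\ge0$ with $\rho_B\in Y^\perp$, and diagonalizing $B$ would give (3). Hence there is $h_0\in Y$ with $L(h_0)\ge\mathrm{Id}$.

The squares $\varphi_1^2,\dots,\varphi_{m-1}^2$ are independent, because $q^*$ is not abnormal. The implicit function theorem gives a continuous map $\chi$, defined near $0$ in $Y$, with $\chi(h)=q^*+h+o(\|h\|)$ and $\lambda_k(\chi(h))=\lambda_k^*$ for $k<m$. By (P),
$$
\lambda_m(\chi(h))=\lambda_m^*+\lambda_{\min}(L(h))+o(\|h\|).
$$

Let $h\in Y$ satisfy $\lambda_{\min}(L(h))=0$, and let $\delta>0$. For small $t>0$, the number $\lambda_m(\chi(t(h+sh_0)))-\lambda_m^*$ is positive at $s=\delta$ and negative at $s=-\delta$. So $\chi(t(h+s_th_0))\in M(\Lambda)$ for some $|s_t|<\delta$. Minimality gives $t\langle f,h+s_th_0\rangle+o(t)\ge0$. Letting $t\to0$ and then $\delta\to0$, we obtain $\langle f,h\rangle\ge0$.

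In particular $f\perp\ker L$. Thus $\langle f,h\rangle=\tau(L(h))$ on $Y$ for a linear functional $\tau$ on $L(Y)$, and $\tau\ge0$ on the singular positive semidefinite matrices in $L(Y)$.

If $\dim L(Y)=1$, then $\tau=\operatorname{tr}(B\,\cdot)$ for some $B=\operatorname{diag}(b,0,\dots,0)$, because $L(h_0)_{11}>0$.

If $\dim L(Y)\ge2$, choose a nonzero traceless $T\in L(Y)$. For $0\le Q\in L(Y)$, the set $\{t:Q+tT\ge0\}$ is a compact interval containing $0$, and $Q+tT$ is singular at its endpoints. Hence $\tau(Q)\ge0$. Since $L(Y)$ meets the interior of the positive cone, the Riesz–Krein extension theorem gives $\tau=\operatorname{tr}(B\,\cdot)$ with $B\ge0$.

In both cases $f-\rho_B\in Y^\perp$. Diagonalizing $B$ completes the proof. ∎

**Proof of Theorem 1(b).** Because of its signs, relation (3) cannot satisfy alternative (i) of Lemma 3. So a graph with an anchor has no abnormal potentials, and Lemma 4 applies. If $n=m$, the squares are independent, so the $a_k$ are unique. ∎

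## 4. The exceptional data: proof of Theorem 1(c)

Let $\Xi_m$ be the set of $\Lambda\in\Omega_m$ for which $M(\Lambda)$ contains an abnormal potential. By Lemma 4 it suffices to show that $\Xi_m$ is thin. Sard's theorem is not available on $X$, so we first confine the abnormal potentials to finite-dimensional families.

We use a consequence of Łojasiewicz's stratification theorem [BM]. If a subset of a finite-dimensional analytic manifold is, near each of its points, the zero set of finitely many analytic functions, then it is a countable union of connected analytic submanifolds.

This implies that *the critical values of an analytic map $G:\Sigma\to\mathbb R^m$ form a thin set*, where "critical" means $\operatorname{rank}dG<m$. To see this, take $\Sigma$ connected and use induction on $\dim\Sigma$. On the open set where the rank is maximal, either there are no critical points, or the image is thin by the constant rank theorem. The complement is a countable union of submanifolds of smaller dimension. A critical point of $G$ on one of these is critical for the restriction of $G$ to it.

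Fix $n\ge m$. Let the parameter $\theta$ consist of numbers $\mu_k,b_k$ for $k\le n$, numbers $\beta_e$, and Cauchy data at the initial point of each edge $e$ for the system
$$
y_k''=\Bigl(\beta_e+\sum_{j\le n}b_jy_j^2-\mu_k\Bigr)y_k,\qquad k\le n .
$$
The set $U$ of those $\theta$ for which the solutions exist on all the closed edges is open in a Euclidean space. Define $q_\theta=\beta_e+\sum_jb_jy_j^2$ on $e$. By analytic dependence on parameters, $\theta\mapsto q_\theta$ is an analytic map $U\to X$. Put
$$
U_n=\{\theta\in U:\ \lambda_1<\dots<\lambda_m=\dots=\lambda_n<\lambda_{n+1}\text{ at }q_\theta\}.
$$
Relation (3) forces alternative (ii) of Lemma 3. Hence every abnormal potential with the given $n$ equals $q_\theta$ for some $\theta\in U_n$.

Near each of its points, $U_n$ is the zero set of the traceless part of $A(q_\theta)$, where $A$ is given by (P) for the eigenvalue $\lambda_m$. So $U_n$ is a countable union of analytic submanifolds $\Sigma$. On each of them the map $G(\theta)=(\lambda_1(q_\theta),\dots,\lambda_m(q_\theta))$ is analytic, since locally $A(q_\theta)=G_m(\theta)\,\mathrm{Id}$.

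Suppose $\theta\in\Sigma$ and $q_\theta$ is abnormal. Apply (P) at $q_\theta$, using the eigenfunctions in (3). On $T_\theta\Sigma$ we get $\langle\varphi_k^2,dq_\theta\rangle=dG_{\min(k,m)}$ for all $k\le n$. Therefore
$$
\sum_{k<m}c_k\,dG_k+(c_m+\dots+c_n)\,dG_m=0 .
$$
By the sign condition in (3), this relation is nontrivial. So $\theta$ is a critical point of $G$. Taking the union over all $n$ and $\Sigma$ shows that $\Xi_m$ is thin. ∎

## 5. Trees with arbitrary multiplicities: proof of Theorem 1(a)

For repeated data, $M(\Lambda)$ need not be a manifold. We apply the multiplier rule on several manifolds inside it and compare the results. Cutting at common zeros of an eigenspace is an idea from the Parter–Wiener theory of matrices on trees [JS].

Let $\Gamma$ be a tree, and let $E=\ker(H(q^*)-\lambda)$ have dimension $r\ge1$. Given a set $Z$ of vertices of degree at least two, cut $\Gamma$ at $Z$ and impose Dirichlet conditions at the new ends. Call the resulting subtrees the *$Z$-pieces*.

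Let $E^Z$ be the direct sum of the $\lambda$-eigenspaces of the pieces. Extending by zero, we regard its elements as continuous functions on $\Gamma$. Define
$$
\partial:E^Z\to\mathbb R^Z,\qquad \partial u(v)=\sum_{e\sim v}\partial_eu(v).
$$
The kernel of $\partial$ is $\{u\in E:u|_Z=0\}$.

Call $Z$ *good* if $\lambda$ has multiplicity at most one on each piece and $\dim E^Z=r+|Z|$. For good $Z$, let $W_\lambda^Z$ be the span of the squares of the $\lambda$-eigenfunctions of the pieces.

**Lemma 5.** *Good sets exist, and $\bigcap_{Z\text{ good}}W_\lambda^Z\subset W_\lambda$.*

*Proof.* **Step 1: one good set.** Call an edge *active* if $E$ does not vanish identically on it. Let $Z$ consist of the vertices of degree at least two that lie on an active edge and at which all of $E$ vanishes. In each $Z$-piece, either all edges are active or none is. Denote the active pieces by $\Gamma_i$, $i\in I$.

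Choose $\psi\in E$ that is nontrivial on every active edge and nonzero at every vertex where $E$ does not vanish. Let $u_i$ be its restriction to $\Gamma_i$. This is an eigenfunction of $\Gamma_i$ that vanishes at no interior vertex of $\Gamma_i$.

By a standard argument, $\lambda$ is then simple on $\Gamma_i$. The Wronskian of $u_i$ with any $\lambda$-eigenfunction $y$ is constant on edges and has zero net flux at every vertex, so it vanishes on the tree $\Gamma_i$. Thus $y$ is a multiple of $u_i$ on each edge, and the factors agree at interior vertices.

Join $i\in I$ to $v\in Z$ when $v\in\Gamma_i$. This defines a bipartite forest. For $i\sim v$ put $\gamma_{vi}=\partial u_i(v)$, which is nonzero by uniqueness for the Cauchy problem. Then
$$
E=\Bigl\{\sum_ix_iu_i:x\in\mathcal N\Bigr\},\qquad
\mathcal N=\Bigl\{x\in\mathbb R^I:\sum_{i\sim v}\gamma_{vi}x_i=0\text{ for all }v\in Z\Bigr\}.
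$$
Since $(1,\dots,1)\in\mathcal N$, each $v$ has at least two neighbours. If $v$ has exactly two neighbours $i,j$, its equation reads $x_i=x_j$. In that case we call $i$ and $j$ *linked*.

Root each component of the forest at a node of $I$. Every $v$ has a child. Working away from the roots, we can therefore solve $\sum_{i\sim v}\gamma_{vi}x_i=\xi_v$ for any $\xi\in\mathbb R^Z$. Thus $\partial$ maps $\operatorname{span}\{u_i\}$ onto $\mathbb R^Z$, and its kernel $E$ lies in this span. It follows that $E^Z=\operatorname{span}\{u_i\}$ and that $Z$ is good.

**Step 2: further good sets.** Let $i,j$ be linked through $v$, and put $Z'=Z\setminus\{v\}$. For $y\in E^{Z'}$, Green's formula with $u_i$ on $\Gamma_i$ gives $\gamma_{vi}y(v)=0$. Hence
$$
E^{Z'}=\{y\in E^Z:\partial y(v)=0\}.
$$
This space has the basis $u_i+u_j$ and $u_k$ $(k\ne i,j)$, whose members live on distinct $Z'$-pieces. So $Z'$ is good, and $W^{Z'}_\lambda=\{\sum d_ku_k^2:d_i=d_j\}$.

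The intersection in the lemma is therefore contained in $\{\sum d_iu_i^2:d\in\mathcal R\}$, where
$$
\mathcal R=\{d\in\mathbb R^I:d_i=d_j\text{ for all linked }i,j\}.
$$

**Step 3: comparison with $W_\lambda$.** Let $\mathcal N^2$ be the span of the coordinatewise products $xy$ with $x,y\in\mathcal N$. Since $u_iu_j=0$ for $i\ne j$, we have $W_\lambda=\{\sum d_iu_i^2:d\in\mathcal N^2\}$. Clearly $\mathcal N^2\subset\mathcal R$.

We prove equality by induction on $|Z|$, for any such forest with nonzero coefficients $\gamma_{vi}$ and $(1,\dots,1)\in\mathcal N$. The case $Z=\emptyset$ is trivial.

Choose $v\in Z$ farthest from its root, and let $i_0$ be its parent. Its children are leaves of the forest. Delete $v$ and its children. Every solution of the smaller system extends to an element of $\mathcal N$. By induction, any $d\in\mathcal R$ agrees with some $d'\in\mathcal N^2$ away from the children of $v$.

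If $v$ has one child, that child is linked to $i_0$, so $d=d'$.

Otherwise, let $i$ be any child and $j$ another one. With $\mathbf e_i$ denoting unit vectors, $y=\mathbf e_i/\gamma_{vi}-\mathbf e_j/\gamma_{vj}$ lies in $\mathcal N$. So does the vector $x$ that equals $-\gamma_{vi_0}/\gamma_{vi}$ at $i$, equals $0$ at the other children, and equals $1$ elsewhere. The product $xy$ is a nonzero multiple of $\mathbf e_i$. Hence $\mathbf e_i\in\mathcal N^2$ for every child $i$, and $d\in\mathcal N^2$. ∎

**Proof of Theorem 1(a).** For each distinct entry $\lambda$ of $\Lambda$, let $r_\lambda$ be its multiplicity for $H(q^*)$, and choose a good set $Z_\lambda$. Then $\lambda$ is a simple eigenvalue on exactly $r_\lambda+|Z_\lambda|$ pieces, with normalized eigenfunctions $u_{\lambda,i}$. These eigenvalues continue to analytic functions $\nu_{\lambda,i}(q)$, whose gradients at $q^*$ are $u_{\lambda,i}^2$.

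Fix a leaf $v_0$ of $\Gamma$. Every $u_{\lambda,i}$ is continuous on $\Gamma$, solves its equation on each edge, and satisfies the vertex condition at $v_0$. For fixed $\lambda$, these functions live on distinct pieces. By Lemma 3, all the gradients are linearly independent.

Hence the equations $\nu_{\lambda,i}(q)=\lambda$ define a manifold through $q^*$. For $q$ on it, the pieces supply at least $r_\lambda+|Z_\lambda|$ eigenfunctions, and $\partial u=0$ imposes $|Z_\lambda|$ conditions. So $\lambda$ has multiplicity at least $r_\lambda$ for $H(q)$. By continuity of the eigenvalues, the manifold lies in $M(\Lambda)$ near $q^*$.

The Lagrange multiplier rule now gives
$$
q^*-q_0=\sum_\lambda f_\lambda,\qquad f_\lambda\in W_\lambda^{Z_\lambda}.
$$
Apply Lemma 3 to the difference of two such decompositions. It shows that the $f_\lambda$ do not depend on the choice of good sets. By Lemma 5, $f_\lambda\in W_\lambda$, which is (E). ∎

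## 6. An isolated potential: proof of Theorem 2

We glue together copies of the Lamé circle of [V1, §5.1]. On the resulting graph, preserving the first three eigenvalues forces a perturbation to have a substantial low-frequency part. The gluing creates further simple eigenvalues, which detect that part. The phenomenon is analogous to abnormal minimizers in sub-Riemannian geometry [M].

### 6.1. The circle

Fix an elliptic modulus $0<\kappa<1$. Let $\kappa'=\sqrt{1-\kappa^2}$, let $K$ be the complete elliptic integral, and put
$$
\mathbb T=\mathbb R/4K\mathbb Z,\qquad q^*=2\kappa^2\operatorname{sn}^2x .
$$
The first three eigenvalues on $\mathbb T$ are $\kappa^2<1<1+\kappa^2$. They are simple, with eigenfunctions $\operatorname{dn},\operatorname{cn},\operatorname{sn}$ [V1, §5.1]. Denote the fourth eigenvalue by $\lambda_4^{\mathbb T}$.

Put
$$
w=\operatorname{dn}^2,\qquad u_2=\frac{\operatorname{cn}}{\operatorname{dn}},\qquad u_3=\frac{\kappa'\operatorname{sn}}{\operatorname{dn}},\qquad \nu_2=1-\kappa^2,\qquad \nu_3=1 .
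$$
For a weight $\omega$, write
$$
b_k[\omega](u,\phi)=\int\omega\,(u'\phi'-\nu_ku\phi).
$$
We use the ground state substitution, which is valid on any graph with Kirchhoff conditions. If $\varphi_1>0$ is a ground state of $H$, then $b_k[\varphi_1^2](u,\phi)$ equals the form of $H-\lambda_1-\nu_k$ evaluated at $(\varphi_1u,\varphi_1\phi)$. In particular, on $\mathbb T$ the kernel of $b_i[w]$ is $\mathbb Ru_i$. Throughout this section $i$ ranges over $\{2,3\}$.

We have $u_2'=-(1-\kappa^2)\operatorname{sn}/\operatorname{dn}^2$ and $u_3'=\kappa'\operatorname{cn}/\operatorname{dn}^2$. Direct calculation gives
$$
\sum_i\bigl((u_i')^2-\nu_iu_i^2\bigr)=0, \tag{4}
$$
as well as $w(u_2u_3'-u_3u_2')=\kappa'\operatorname{dn}$ and $(\kappa'\operatorname{dn})'=(\nu_2-\nu_3)wu_2u_3$. Hence, for $f\in L^2$, $\xi\in H^1$ and $\zeta=\xi/(\kappa'\operatorname{dn})$,
$$
b_2[wf](u_2,-u_3\zeta)+b_3[wf](u_3,u_2\zeta)=\int f\xi'. \tag{5}
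$$
The integrands on the two sides of (5) agree pointwise.

For an open arc $I\subset\mathbb T$, let $\mu_I$ be the first Dirichlet eigenvalue of $-d^2/dx^2+q^*$ on $I$. Let $\psi_I$ be the normalized eigenfunction, extended by zero. Put $u_I=\psi_I/\operatorname{dn}$ and
$$
g_I=w\bigl((u_I')^2-(\mu_I-\kappa^2)u_I^2\bigr)=\tfrac12\bigl(w(u_I^2)'\bigr)' .
$$
Here $u_I^2\in H^2(\mathbb T)$. Both $\mu_I$ and $g_I\in L^2(\mathbb T)$ depend continuously on the endpoints of $I$.

By Floquet theory [MW], the third stability band begins at $1+\kappa^2$ and lies below $\lambda_4^{\mathbb T}$. For $\mu$ inside this band, the equation $-y''+q^*y=\mu y$ on $\mathbb R$ has the solutions $\sqrt R\,\sin(\vartheta-s)$, $s\in\mathbb R$. Here $R>0$ is smooth and $4K$-periodic, $\vartheta'=1/R$, and $\vartheta(x+4K)=\vartheta(x)+\Theta$. As $\mu$ crosses the band, $\Theta$ runs through $(2\pi,3\pi)$.

Fix $\mu$ in the band with $\Theta/\pi$ irrational. For $s\in\mathbb R/\Theta\mathbb Z$, define the arc $I(s)=\vartheta^{-1}((s,s+\pi))$. Then $\mu_{I(s)}=\mu$.

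**Lemma 6.** *If $\Phi\in L^2(\mathbb T)$ is orthogonal to every $g_{I(s)}$, then $\Phi$ is constant.*

*Proof.* The map $\eta\mapsto\zeta=(R/w)\,\eta\circ\vartheta$ is an isomorphism from $H^2(\mathbb R/\Theta\mathbb Z)$ onto $H^2(\mathbb T)$. By hypothesis, the bounded functional $\eta\mapsto\int\Phi\,(w\zeta')'$ annihilates all translates of $\eta_0(t)=\mathbf 1_{[0,\pi]}(t)\sin^2t$.

The mean of $\eta_0$ is nonzero. For $z=2\pi l/\Theta$ with $l\in\mathbb Z\setminus\{0\}$, the number $z$ is irrational, so
$$
\int_0^\pi e^{-\mathrm izt}\sin^2t\,dt=\frac{2(1-e^{-\mathrm i\pi z})}{\mathrm iz(4-z^2)}\ne0 .
$$
No Fourier coefficient of $\eta_0$ vanishes, so the functional is zero. Finally, $(w\zeta')'$ ranges over all $L^2$ functions of mean zero. ∎

### 6.2. Choosing finitely many arcs

Let $\mathcal K$ be the set of $\Phi\in L^2(\mathbb T)$ with $\int w\Phi=0$ for which there exist $V_2,V_3\in H^1(\mathbb T)$ satisfying
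$$
b_i[w](V_i,\phi)+b_i[w\Phi](u_i,\phi)=0\quad\text{for all }\phi\in H^1(\mathbb T),\qquad \int wu_iV_i=0, \tag{6}
$$
$$
\sum_ib_i[w](V_i,V_i)\le0,\qquad \sum_i\|V_i\|_{L^2}^2=1. \tag{7}
$$

*The set $\mathcal K$ is weakly compact.* By (7), the $V_i$ are bounded in $H^1$. Then (5) and (6) give $|\int\Phi\xi'|\le C\|\xi\|_{H^1}$. This bounds $\Phi$ minus its mean in $L^2$, and $\int w\Phi=0$ then bounds the mean. Conditions (6) and (7) pass to weak limits, by Rellich's theorem and weak lower semicontinuity.

*The set $\mathcal K$ contains no constant.* A constant $\Phi\in\mathcal K$ would be zero. Then (6) would give $V_2=V_3=0$, contrary to (7).

By Lemma 6, the weakly open sets $\{\Phi:|\langle\Phi,g_{I(s)}\rangle|>\delta\}$, over all $s$ and $\delta>0$, cover $\mathcal K$. So for every sufficiently large $N$ there are distinct $s_1,\dots,s_N$ and $\delta>0$ such that
$$
\max_j|\langle\Phi,g_{I(s_j)}\rangle|>\delta\quad\text{for all }\Phi\in\mathcal K .
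$$

Since $\Theta>2\pi$, the intersection of two of these arcs is empty or a proper subarc of each. We can therefore choose $\mu^+\in(\mu,\lambda_4^{\mathbb T})$ smaller than the second Dirichlet eigenvalue of each $I(s_j)$, and smaller than the first Dirichlet eigenvalue of each nonempty pairwise intersection.

Shrink the arcs slightly to arcs $I_j\subset I(s_j)$ with
$$
\mu<\mu_{I_1}<\dots<\mu_{I_N}<\mu^+ .
$$
Shrinking only raises Dirichlet eigenvalues, so the properties of $\mu^+$ persist. Since $\mathcal K$ is bounded, a sufficiently small shrinking also ensures that
$$
\text{no }\Phi\in\mathcal K\text{ is orthogonal to all of }g_{I_1},\dots,g_{I_N}. \tag{8}
$$

Finally, choose a finite set $P\subset\mathbb T$ containing the endpoints of all $I_j$, such that every component of $\mathbb T\setminus P$ has first Dirichlet eigenvalue above $\mu^+$.

### 6.3. The graph and its low spectrum

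Take $2^N$ circles $\{\sigma\}\times\mathbb T$, indexed by $\sigma\in\{\pm1\}^N$. For $x\in P$, identify $(\sigma,x)$ with $(\sigma',x)$ whenever
$$
\sigma_j=\sigma_j'\quad\text{for all }j\text{ such that }x\in I_j .
$$
Call the resulting graph $\Gamma$ and impose Kirchhoff conditions. It is connected, since $\sigma_j$ can be changed at an endpoint of $I_j$.

We regard functions on $\mathbb T$, including $q^*$, as $\sigma$-independent functions on $\Gamma$. Integrals over $\Gamma$ are normalized by the factor $2^{-N}$, and $\bar\phi$ denotes the average of $\phi$ over $\sigma$.

Expand a function on $\Gamma$ as
$$
\phi(\sigma,x)=\sum_{S\subset\{1,\dots,N\}}\phi_S(x)\prod_{j\in S}\sigma_j .
$$
Put $I_S=\bigcap_{j\in S}I_j$ and $I_\emptyset=\mathbb T$. Then $\phi\in H^1(\Gamma)$ if and only if every $\phi_S$ lies in $H^1(\mathbb T)$ and vanishes on $P\setminus I_S$. The expansion is orthogonal both in $L^2$ and for the quadratic form of $H(q^*)$.

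So $H(q^*)$ is a direct sum over $S$. The summand $S=\emptyset$ is the periodic operator. Each other summand is a sum of Dirichlet operators, on $I_S$ (if nonempty) and on the components of $\mathbb T\setminus P$ outside $I_S$. By our choices, the eigenvalues of $H(q^*)$ below $\mu^+$ are exactly
$$
\Lambda=(\kappa^2,\ 1,\ 1+\kappa^2,\ \mu_{I_1},\dots,\mu_{I_N}),
$$
and they are all simple. Thus (1) holds with $m=N+3$.

Put $u_{j+3}=\sigma_ju_{I_j}$ and $\nu_{j+3}=\mu_{I_j}-\kappa^2$. For $2\le k\le m$, the kernel of $b_k[w]$ on $H^1(\Gamma)$ is $\mathbb Ru_k$.

The summands with $S\ne\emptyset$ have spectrum above $\mu$, and $\mu-\kappa^2>\nu_3>\nu_2$. Hence there is $c>0$ such that
$$
b_i[w](\phi,\phi)\ge c\|\phi\|_{H^1}^2\quad\text{whenever }\phi\in H^1(\Gamma),\ \bar\phi=0. \tag{9}
$$

### 6.4. The potential is isolated

Suppose a sequence of potentials $q\in M(\Lambda)\setminus\{q^*\}$ tends to $q^*$ in $L^2(\Gamma)$. We omit the sequence index. Constants $C$ do not depend on it.

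Normalize the ground state $\varphi_1$ of $H(q)$ to have the same norm as $\operatorname{dn}$ and to converge to it in $H^1(\Gamma)$. Write $\varphi_1^2=w(1+f)$. Then $f\to0$ in $H^1(\Gamma)$ and $\int wf=0$. Also $f\not\equiv0$, because $q=\kappa^2+\varphi_1''/\varphi_1$ differs from $q^*$.

For $2\le k\le m$, (P) allows us to scale the $k$-th eigenfunction of $H(q)$ so that it equals $\varphi_1(u_k+v_k)$ with $\int wu_kv_k=0$. The eigenvalues are unchanged, so $b_k[w(1+f)](u_k+v_k,\cdot)=0$. That is,
$$
b_k[w](v_k,\phi)+b_k[wf](u_k,\phi)+b_k[wf](v_k,\phi)=0\quad\text{for all }\phi\in H^1(\Gamma). \tag{10}
$$
Taking $\phi=u_k$ gives
$$
b_k[wf](u_k,u_k)=-b_k[wf](u_k,v_k). \tag{11}
$$
Put $\varepsilon=\|v_2\|_{H^1}+\|v_3\|_{H^1}$.

**Step 1: the eigenvalues of the arcs.** The form $b_k[w]$ defines a Fredholm operator from $H^1(\Gamma)$ to its dual, with kernel $\mathbb Ru_k$. So (10) gives $\|v_k\|_{H^1}\le C\|f\|_\infty(1+\|v_k\|_{H^1})$. Since $\|f\|_\infty\to0$, we get $\|v_k\|_{H^1}\le C\|f\|_\infty$. Now (11) with $k=j+3$ yields
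$$
|\langle\bar f,g_{I_j}\rangle|\le C\|f\|_\infty^2 . \tag{12}
$$

**Step 2: bounds for $f$ in terms of $\varepsilon$.** Identity (5) also holds on $\Gamma$. Combined with (10) for $k=2,3$, it gives
$$
\Bigl|\int f\xi'\Bigr|\le C\varepsilon\|\xi\|_{H^1}\quad\text{for all }\xi\in H^1(\Gamma). \tag{13}
$$
Let $f_e$ be the mean of $f$ on an edge $e$. In (13), take $\xi$ to be the primitive of $f-f_e$ on $e$ that vanishes at both ends, extended by zero. This gives $\|f-f_e\|_{L^2(e)}\le C\varepsilon$. Since $f-f_e$ has a zero on $e$,
$$
\sup_e|f-f_e|^2\le2\|f-f_e\|_{L^2(e)}\|f'\|_{L^2(e)}\le C\varepsilon\|f'\|_{L^2}.
$$
The function $f$ is continuous on the connected graph $\Gamma$, and it has a zero because $\int wf=0$. Adding its oscillations over the edges gives
$$
\|f\|_\infty^2\le C\varepsilon\|f'\|_{L^2}.
$$
In particular $\varepsilon>0$ and $\|f\|_\infty^2=o(\varepsilon)$. So (12) becomes
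$$
\langle\bar f,g_{I_j}\rangle=o(\varepsilon),\qquad j=1,\dots,N. \tag{14}
$$
Taking $\sigma$-independent $\xi$ in (13) and using $\int w\bar f=0$, we also get $\|\bar f\|_{L^2}\le C\varepsilon$.

**Step 3: an exact energy identity.** Equation (10) with $\phi=v_i$, together with (11), gives
$$
b_i[w(1+f)](v_i,v_i)=b_i[wf](u_i,u_i).
$$
By (4), the right-hand sides for $i=2,3$ add up to zero. Hence $\sum_ib_i[w](v_i,v_i)=o(\varepsilon^2)$. Splitting off the averages and using (9), we obtain
$$
\sum_ib_i[w](\bar v_i,\bar v_i)+c\sum_i\|v_i-\bar v_i\|_{H^1}^2\le o(\varepsilon^2). \tag{15}
$$

**Step 4: passage to the limit.** Along a subsequence, $\bar f/\varepsilon\rightharpoonup\Phi$ in $L^2(\mathbb T)$, and $\bar v_i/\varepsilon\to V_i$ weakly in $H^1(\mathbb T)$ and strongly in $L^2(\mathbb T)$.

If $V_2=V_3=0$, then $\|\bar v_i\|_{L^2}=o(\varepsilon)$. By (15), $\|v_i\|_{H^1}=o(\varepsilon)$ for both $i$, contradicting the definition of $\varepsilon$. So $(V_2,V_3)\ne0$.

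By (15) and lower semicontinuity, $\sum_ib_i[w](V_i,V_i)\le0$. Take $\sigma$-independent $\phi$ in (10), divide by $\varepsilon$, and pass to the limit. This gives the equations in (6). The conditions $\int wu_iV_i=0$ and $\int w\Phi=0$ also hold in the limit.

Thus a positive multiple of $\Phi$ lies in $\mathcal K$. By (14), $\Phi$ is orthogonal to every $g_{I_j}$. This contradicts (8), so $q^*$ is isolated in $M(\Lambda)$.

Finally, choose $d>0$ such that every other point of $M(\Lambda)$ is at distance at least $2d$ from $q^*$. If $\|q_0-q^*\|<d$, then $q^*$ is the unique nearest point of $M(\Lambda)$ to $q_0$. Formula (E) requires $q_0$ to lie in the fixed finite-dimensional affine space $q^*+\sum_{\lambda\in\Lambda}W_\lambda$. This proves Theorem 2. ∎

By [V1, Corollary 6.2], for every $q_0$ in this ball for which (E) fails, the multipliers in Valeev's limiting representation tend to infinity in norm.
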